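\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cdef}{C_{\mathrm{def}}}
\newcommand{\Clin}{C_{\mathrm{def},\mathrm{lin}}}
\newcommand{\Hdef}{H_{\mathrm{def}}}
\newcommand{\Hlin}{H_{\mathrm{def},\mathrm{lin}}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\core}{\mathrm{core}}

\begin{document}

\title{A Complement to the Linear Deformation Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
La Pastina and Vitagliano proved that the linear deformation complex of a VB-algebroid is a direct summand of the deformation complex of its top Lie algebroid. We give a simpler proof by writing down a complement in terms of the ideal of the zero section. It is a complement by the first order Taylor formula, and a subcomplex by the Leibniz rule.
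\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The deformations of a Lie algebroid are governed by a differential graded Lie algebra (DGLA), the deformation complex of Crainic and Moerdijk \cite{CM}. A VB-algebroid $(W \Rightarrow E; A \Rightarrow M)$ is a Lie algebroid $W \Rightarrow E$ with a compatible vector bundle structure $W \to A$. The cochains of $W$ that are invariant under the homotheties $h_\lambda$ of $W \to A$ are called linear. They form a sub-DGLA $\Clin^\bullet(W) \subset \Cdef^\bullet(W)$, which goes back to Esposito, Tortorella and Vitagliano \cite{ETV}. La Pastina and Vitagliano \cite{LV} showed that it controls the deformations of the VB-algebroid, and they proved the \emph{linearization theorem}: there is a canonical cochain retraction $\Cdef^\bullet(W) \to \Clin^\bullet(W)$. Consequently, linear deformation cohomology is a graded Lie subalgebra of deformation cohomology.

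Their proof adapts the homogenization method of Cabrera and Drummond \cite{CD}. For a cochain $c$, the family $h_\lambda^* c$ may have a pole at $\lambda = 0$. One shows that a first limit exists and gives the residue, that a second limit exists and gives the finite part, and that each has the right homogeneity. One then passes the differential through both limits. The treatment of VB-groupoids in \cite{L, LV2} also constructs the retraction from the homotheties first, and then checks it against the differential.

In this note we construct the kernel of the retraction instead. Cochains are derivations of the algebra of forms of $W \Rightarrow E$. Let $\Omega_0$ and $\Omega_1$ be the forms of weight $0$ and $1$, and let $I$ be the ideal generated by $\Omega_1$. The kernel consists of the derivations $X$ such that
\[
X(\Omega_0) \subset I, \qquad X(\Omega_1) \subset \Omega_0 + I^2 .
\]
The de Rham differential preserves every space in this formula, so these derivations form a subcomplex. Thus the splitting is obtained without singular families, without a topology on cochains, and without any interchange of limits and differentials. Limits of cochains appear only afterwards, to recognize our projection as the map of \cite{LV}.

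Two ingredients come from earlier work. The projections of forms onto $\Omega_0$ and $\Omega_1$ are those of \cite{CD}. The use of $I/I^2$ to linearize a vector field \emph{tangent} to a submanifold is classical (see, e.g., \cite{BLM} for such linear approximations). A deformation cochain need not be tangent to the zero section, and the summand $\Omega_0$ in the second inclusion takes care of this.

The paper has two sections. In the first one, Subsections \ref{sec:LA} and \ref{sec:VB} recall the definitions and their standard translation into graded geometry, and Subsection \ref{sec:proof} contains the whole proof of the linearization theorem. The second one is about deformations. In Subsection \ref{sec:control} we prove, for completeness and by the usual Moser argument, that $\Clin^\bullet(W)$ controls them. In Subsection \ref{sec:families} we combine the two results. No result of \cite{LV} is used in the proofs.

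Everything is smooth and real. Derivations and commutators are graded, and repeated indices are summed. We write $O(\lambda^k)$ for $\lambda^k$ times a family whose coefficients are smooth jointly in $\lambda \in \mathbb R$ and in the coordinates.

\section{Linear cochains and their complement}

\subsection{The deformation complex of a Lie algebroid}\label{sec:LA}

Let $W \to E$ be a vector bundle. A \emph{$k$-derivation} of $W$ is a skew-symmetric $\mathbb R$-multilinear map $c : \Gamma(W)^k \to \Gamma(W)$, together with a bundle map $\sigma_c : \wedge^{k-1} W \to TE$, such that
\[
c(w_1, \dots, f w_k) = f c(w_1, \dots, w_k) + \sigma_c(w_1, \dots, w_{k-1})(f)\, w_k
\]
for $f \in C^\infty(E)$. A $0$-derivation is a section. If $W \Rightarrow E$ is a Lie algebroid with bracket $b$, its \emph{deformation complex} $\Cdef^\bullet(W)$ has the $k$-derivations in degree $k-1$. It is a DGLA under the Gerstenhaber bracket, and its differential $\delta$ is the bracket with $b$.

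We use the following equivalent description \cite[Section 2.5]{CM}. Put $\Omega = \Gamma(\wedge^\bullet W^*)$. A $k$-derivation $c$ determines a derivation $X_c$ of $\Omega$ of degree $k-1$, given on functions $f$ and $1$-forms $\varphi$ by
\[
\begin{aligned}
(X_c f)(w_1, \dots, w_{k-1}) &= \sigma_c(w_1, \dots, w_{k-1})(f), \\
(X_c \varphi)(w_1, \dots, w_k) &= \sum_{i} (-1)^{k-i} \sigma_c(w_1, \dots, \widehat{w_i}, \dots, w_k)(\varphi(w_i)) \\
& \quad - \varphi(c(w_1, \dots, w_k)).
\end{aligned}
\]
The map $c \mapsto X_c$ is an isomorphism onto the graded Lie algebra of all derivations of $\Omega$. Lie algebroid structures $b$ correspond to derivations $Q$ of degree $1$ with $[Q,Q] = 0$, their de Rham differentials, and $\delta$ corresponds to $[Q,-]$. The formulas are natural, so the pull-back of cochains by a vector bundle automorphism $\phi$ corresponds to
\[
\phi^* X = \phi^* \circ X \circ (\phi^*)^{-1}.
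\]
From now on, a \emph{cochain} is a derivation of $\Omega$.

\subsection{VB-algebroids and linear cochains}\label{sec:VB}

Let $(W \to E; A \to M)$ be a double vector bundle (DVB). By \cite[Theorem 3.2]{GR}, $M$ is covered by open sets $U$ over which $W$ has a \emph{chart}
\[
(x, a, e, u) \in U \times \mathbb R^r \times \mathbb R^s \times \mathbb R^n
\]
of the following kind: $W \to E$ has base coordinates $(x,e)$ and linear fiber coordinates $(a,u)$, while $W \to A$ has base coordinates $(x,a)$ and linear fiber coordinates $(e,u)$. We abbreviate
\[
y = (x,a), \qquad v = (e,u).
\]
The homotheties of $W \to A$ are then $h_\lambda(y,v) = (y, \lambda v)$. For $\lambda > 0$ they are automorphisms of $W \to E$.

As above, $\Omega$ denotes the forms of $W \to E$. Forms and cochains can be restricted over open subsets of $M$ and glued, and we treat them as sheaves on $M$. In a chart, a form is smooth in $(x,e)$ and polynomial in the anticommuting degree $1$ variables $(a,u)$. A cochain reads
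\begin{equation}\label{eq:X}
X = X(y^i) \frac{\partial}{\partial y^i} + X(v^\mu) \frac{\partial}{\partial v^\mu},
\end{equation}
and its coefficients are arbitrary forms of the appropriate degrees. Evaluating $h_\lambda^* \circ X \circ h_{1/\lambda}^*$ on the coordinates gives
\begin{equation}\label{eq:hX}
h_\lambda^* X = h_\lambda^*\big(X(y^i)\big) \frac{\partial}{\partial y^i} + \lambda^{-1} h_\lambda^*\big(X(v^\mu)\big) \frac{\partial}{\partial v^\mu}.
\end{equation}

\begin{definition}
A cochain $X$ is \emph{linear} if $h_\lambda^* X = X$ for all $\lambda > 0$. A \emph{VB-algebroid} is a DVB with a Lie algebroid structure on $W \to E$ whose de Rham differential $Q$ is linear. Its linear cochains form a sub-DGLA $\Clin^\bullet(W)$ of $\Cdef^\bullet(W)$, the \emph{linear deformation complex}. The two cohomologies are denoted $\Hlin^\bullet(W)$ and $\Hdef^\bullet(W)$.
\end{definition}

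\begin{remark}
This is the usual notion of VB-algebroid \cite{BCH, V}. In a chart, the axioms of \cite{GM} on the anchor and on brackets of linear and core sections say that $Qx$, $Qa$, $Qe$, $Qu$ are combinations, with coefficients depending on $x$, of monomials of the types $\{a\}$, $\{aa\}$, $\{ae, u\}$, $\{aae, au\}$, respectively. By \eqref{eq:hX}, this is the linearity of $Q$.
\end{remark}

The \emph{linearization map} $\lin : X \mapsto X_\lin$ is defined in \cite{LV} by
\begin{equation}\label{eq:lin}
X_\core = \lim_{\lambda \to 0} \lambda\, h_\lambda^* X, \qquad
X_\lin = \lim_{\lambda \to 0} \big( h_\lambda^* X - \lambda^{-1} X_\core \big).
\end{equation}
We do not assume that these limits exist: this will follow from the proof.

\subsection{The linearization theorem}\label{sec:proof}

For $q = 0, 1$, let $\Omega_q \subset \Omega$ consist of the forms $\omega$ with $h_\lambda^* \omega = \lambda^q \omega$ for all $\lambda > 0$. Let $I \subset \Omega$ be the sheaf of ideals generated by $\Omega_1$. These are graded subsheaves of $\Omega$.

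\begin{lemma}\label{lem:taylor}
We have $\Omega = \Omega_0 \oplus \Omega_1 \oplus I^2$ and $I = \Omega_1 \oplus I^2$.
\end{lemma}

\begin{proof}
In a chart, a form $\omega$ is polynomial in $u$, so the Taylor formula in $e$, with integral remainder, gives
\[
\omega = f(y) + f_\mu(y)\, v^\mu + g_{\mu\nu}(y,v)\, v^\mu v^\nu .
\]
Then $h_\lambda^* \omega = f + \lambda f_\mu v^\mu + O(\lambda^2)$. Hence the three terms are determined by $\omega$, independently of the chart, and $\omega$ lies in $\Omega_0$ (resp.~$\Omega_1$) exactly when it equals the first (resp.~second) term. In particular the $v^\mu$ generate $I$, and $I^2$ consists of the forms of the third type.
\end{proof}

Now put
\begin{equation}\label{eq:K}
K^\bullet = \big\{ X \in \Cdef^\bullet(W) : X(\Omega_0) \subset I, \ X(\Omega_1) \subset \Omega_0 \oplus I^2 \big\}.
\end{equation}

\begin{theorem}[{Linearization theorem, \cite[Subsection 1.4]{LV}}]\label{thm:main}
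For every VB-algebroid $(W \Rightarrow E; A \Rightarrow M)$,
\begin{equation}\label{eq:sum}
\Cdef^\bullet(W) = \Clin^\bullet(W) \oplus K^\bullet
\end{equation}
as cochain complexes. The limits \eqref{eq:lin} exist, and $\lin$ is the projection onto the first summand. Thus $\lin$ is a cochain map, left inverse to the inclusion, with kernel $K^\bullet$, and the inclusion induces an injective morphism of graded Lie algebras
\[
\Hlin^\bullet(W) \hookrightarrow \Hdef^\bullet(W).
\]
\end{theorem}

\begin{proof}
\emph{$K^\bullet$ is a subcomplex.} A linear cochain $Y$ commutes with the operators $h_\lambda^*$, so it preserves $\Omega_0$ and $\Omega_1$. By the Leibniz rule, it preserves $I$ and $I^2$. Therefore, if $X$ satisfies the inclusions in \eqref{eq:K}, so do $Y \circ X$ and $X \circ Y$. This gives
\begin{equation}\label{eq:module}
[Y, K^\bullet] \subset K^\bullet,
\end{equation}
and we take $Y = Q$.

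\smallskip
\emph{$K^\bullet$ is a complement.} In a chart,
\begin{align}
X \text{ is linear} &\iff X(y^i) \in \Omega_0 \text{ and } X(v^\mu) \in \Omega_1 \text{ for all } i, \mu, \label{eq:testlin} \\
X \in K^\bullet &\iff X(y^i) \in I \text{ and } X(v^\mu) \in \Omega_0 \oplus I^2 \text{ for all } i, \mu. \label{eq:testK}
\end{align}
The first line is read off \eqref{eq:hX}. In the second, ``$\Rightarrow$'' holds by definition. For ``$\Leftarrow$'', let $f \in \Omega_0$. Then $X(f) = X(y^i)\, \partial f / \partial y^i \in I$, and so $X(f v^\mu) = X(f) v^\mu \pm f X(v^\mu) \in \Omega_0 \oplus I^2$.

By Lemma \ref{lem:taylor}, the two lines put each coefficient of \eqref{eq:X} in complementary subspaces of $\Omega$. So, in each chart, a cochain is uniquely the sum of a linear cochain and one in $K^\bullet$. By uniqueness these decompositions glue. This proves \eqref{eq:sum}, and with it the injectivity in cohomology. The injection preserves brackets because it is induced by an inclusion of DGLAs.

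\smallskip
\emph{The projection is $\lin$.} If $X$ is linear, then \eqref{eq:lin} gives $X_\core = 0$ and $X_\lin = X$. If $X \in K^\bullet$, let $f^\mu$ be the $\Omega_0$-component of $X(v^\mu)$. By \eqref{eq:hX} and \eqref{eq:testK},
\[
h_\lambda^* X = \lambda^{-1} f^\mu \frac{\partial}{\partial v^\mu} + O(\lambda).
\]
Hence $X_\core = f^\mu \, \partial / \partial v^\mu$ and $X_\lin = 0$, both limits being locally uniform with all derivatives. The general case follows by addition.
\end{proof}

\begin{remark}
The space $K^\bullet$ depends only on the DVB, and \eqref{eq:module} shows that
\begin{equation}\label{eq:equiv}
[Y, X]_\lin = [Y, X_\lin]
\end{equation}
for every linear $Y$ and every $X$. However, $\lin$ does not preserve all brackets. For $W = T\mathbb R$, $E = \mathbb R$ and $A = M$ a point, the cochains $\partial/\partial e$ and $e^2\, \partial/\partial e$ lie in $K^0$, while their commutator $2e\, \partial/\partial e$ is linear.
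\end{remark}

\section{Applications to deformations}

\subsection{Equivalence and gauge equivalence}\label{sec:control}

Fix a VB-algebroid with de Rham differential $Q$. By a \emph{linear deformation} we mean any VB-algebroid structure on the underlying DVB. Two of them, $Q_0$ and $Q_1$, are \emph{equivalent} if $\phi_1^* Q_1 = Q_0$ for some \emph{DVB isotopy}, that is, a smooth path $(\phi_t)_{t \in [0,1]}$ of DVB automorphisms with $\phi_0 = \mathrm{id}$.

A \emph{Maurer--Cartan element} is a cochain $c \in \Clin^1(W)$ with $\delta c + \frac12 [c,c] = 0$. Two of them are \emph{gauge equivalent} if they are the endpoints of a smooth path $c_t \in \Clin^1(W)$ such that $\dot c_t = \delta \Delta_t + [c_t, \Delta_t]$ for a smooth path $\Delta_t \in \Clin^0(W)$. In terms of $Q_t = Q + c_t$, this equation is
\begin{equation}\label{eq:gauge}
\dot Q_t = [Q_t, \Delta_t].
\end{equation}
The next statement is from \cite[Subsection 1.3]{LV}. As there, the proof follows the method of \cite[Theorem 2]{CM}.

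\begin{proposition}\label{prop:control}
The map $c \mapsto Q + c$ is a bijection from Maurer--Cartan elements to linear deformations. Equivalence implies gauge equivalence, and the two relations coincide when $M$ is compact.
\end{proposition}

\begin{proof}
The first claim follows from $[Q + c, Q + c] = 2 \delta c + [c,c]$. Next, let $\phi_t$ be a path of automorphisms of $W \to E$, and define its generator $\Delta_t \in \Cdef^0(W)$ by $\frac{d}{dt} \phi_t^* = \phi_t^* \circ \Delta_t$ on $\Omega$. For every smooth path of cochains $Q_t$, the product rule gives
\begin{equation}\label{eq:moser}
\frac{d}{dt} (\phi_t^* Q_t) = \phi_t^* \big( \dot Q_t - [Q_t, \Delta_t] \big).
\end{equation}
If $\phi_t$ is a DVB isotopy with $\phi_1^* Q_1 = Q_0$, it commutes with $h_\lambda$. So $\Delta_t$ and $Q_t := (\phi_t^{-1})^* Q_0$ are linear, and \eqref{eq:moser} gives \eqref{eq:gauge}.

Conversely, suppose that \eqref{eq:gauge} holds with $\Delta_t$ linear, and that $M$ is compact. View $\Delta_t$ as an infinitesimal automorphism of $W \to E$, hence as a vector field on $W$. By \eqref{eq:testlin}, its flow equations in a chart have the form
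\[
\dot x = \xi_t(x), \quad \dot a = F_t(x) a, \quad \dot e = G_t(x) e, \quad \dot u = R_t(x) u + S_t(x)(a,e),
\]
with $F, G, R$ matrices and $S$ bilinear. The first equation is that of a time-dependent vector field on $M$, so its solutions, with any initial time, exist on $[0,1]$. Along such a solution, the next two equations are linear, and then the last is inhomogeneous linear. So the flow $\phi_t$ exists on $[0,1]$ and consists of diffeomorphisms. It is linear in $(a,u)$ for fixed $(x,e)$, and in $(e,u)$ for fixed $(x,a)$, so it is a DVB isotopy. By \eqref{eq:moser}, $\phi_t^* Q_t = Q_0$ for all $t$.
\end{proof}

\subsection{Trivial families}\label{sec:families}

Since one projection serves all VB-algebroid structures on a given DVB, it can be applied along a family.

\begin{corollary}
Let $M$ be compact, and let $(Q_t)_{t \in [0,1]}$ be a smooth path of linear deformations. Suppose that \eqref{eq:gauge} holds for a smooth path $\Delta_t \in \Cdef^0(W)$, which need not be linear nor have a complete flow. Then there is a DVB isotopy $\phi_t$ with $\phi_t^* Q_t = Q_0$ for all $t$.
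\end{corollary}

\begin{proof}
By \eqref{eq:equiv}, we have $\dot Q_t = (\dot Q_t)_\lin = [Q_t, (\Delta_t)_\lin]$. The path $(\Delta_t)_\lin$ is smooth, because its coefficients are Taylor terms of those of $\Delta_t$. The last part of the proof of Proposition \ref{prop:control} now applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCH} H. Bursztyn, A. Cabrera and M. del Hoyo, Vector bundles over Lie groupoids and algebroids, \emph{Adv. Math.} \textbf{290} (2016), 163--207.

\bibitem{BLM} H. Bursztyn, H. Lima and E. Meinrenken, Splitting theorems for Poisson and related structures, \emph{J. reine angew. Math.} \textbf{754} (2019), 281--312.

\bibitem{CD} A. Cabrera and T. Drummond, Van Est isomorphism for homogeneous cochains, \emph{Pacific J. Math.} \textbf{287} (2017), 297--336.

\bibitem{CM} M. Crainic and I. Moerdijk, Deformations of Lie brackets: cohomological aspects, \emph{J. Eur. Math. Soc.} \textbf{10} (2008), 1037--1059; e-print: \texttt{arXiv:math/0403434}.

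\bibitem{ETV} C. Esposito, A. G. Tortorella and L. Vitagliano, Infinitesimal automorphisms of VB-groupoids and algebroids (2016); e-print: \texttt{arXiv:1611.06896}.

\bibitem{GR} J. Grabowski and M. Rotkiewicz, Higher vector bundles and multi-graded symplectic manifolds, \emph{J. Geom. Phys.} \textbf{59} (2009), 1285--1305; e-print: \texttt{arXiv:math/0702772}.

\bibitem{GM} A. Gracia-Saz and R. A. Mehta, Lie algebroid structures on double vector bundles and representation theory of Lie algebroids, \emph{Adv. Math.} \textbf{223} (2010), 1236--1275.

\bibitem{L} P. P. La Pastina, Deformations of vector bundles in the categories of Lie algebroids and groupoids, \emph{Ph.D. thesis} (2020); e-print: \texttt{arXiv:2001.07559}.

\bibitem{LV} P. P. La Pastina and L. Vitagliano, Deformations of linear Lie brackets, \emph{Pacific J. Math.} \textbf{303} (2019), 265--298; e-print: \texttt{arXiv:1805.02108}.

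\bibitem{LV2} P. P. La Pastina and L. Vitagliano, Deformations of vector bundles over Lie groupoids (2019); e-print: \texttt{arXiv:1907.05670}.

\bibitem{V} T. Voronov, Q-manifolds and Mackenzie theory, \emph{Comm. Math. Phys.} \textbf{315} (2012), 279--310.

\end{thebibliography}

\end{document}
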